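\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newcommand{\KG}{{\rm KG}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\exh}{{\rm ex}_{hom}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\HH}{{\cal H}}
\newcommand{\FF}{{\cal F}}

\begin{document}
\begin{center}
{\Large\bf On Chromatic Number and Leray Number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The chromatic number of the Kneser graph of a set system is at most its covering number $\tau$. We show that it is always at least $\tau-L$, where $L$ is the Leray number of the complex of sets containing no member of the system. The Lov\'asz--Kneser theorem is a case of equality, and the bound extends to $q$-uniform Kneser hypergraphs for every prime power $q$. A refinement, which we call the homological Tur\'an number, gives exact values. For every $8$-edge-connected graph $G$, the Kneser graph of odd cycles has chromatic number $|E(G)|-{\rm maxcut}(G)$, and that of Steiner trees has chromatic number equal to the minimum Steiner cut. If $G$ has $n$ vertices, $n$ is large and $\delta(G)\geq(\frac12+\varepsilon)n$, then the Kneser graph of Hamiltonian cycles has chromatic number $\delta(G)-2$. We also show that the disproved conjecture of Alishahi and Hajiabolhassan on $r$-matchings holds for all graphs up to an additive error of $3(r-1)$, and holds exactly when $\delta(G)\geq 3r+3$.
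\end{abstract}

\section{Introduction}
The {\it Kneser graph} $\KG(n,k)$ records which $k$-subsets of $[n]=\{1,\ldots,n\}$ are disjoint. The same construction applies to any family $\HH$ of nonempty subsets of a finite set $E$. The {\it general Kneser hypergraph} $\KG^q(\HH)$ has the members of $\HH$ as vertices, and its edges are the sets of $q$ pairwise disjoint members. We write $\KG(\HH)$ for the graph $\KG^2(\HH)$. A coloring is proper if no edge is monochromatic.

Call a subset of $E$ {\it free} if it contains no member of $\HH$. The free sets form a simplicial complex $\Delta(\HH)$. Let $\alpha(\HH)$ be the largest size of a free set. Then $\tau(\HH)=|E|-\alpha(\HH)$ is the smallest size of a set meeting every member. Split such a set into groups of at most $q-1$ elements, and color each member by the first group it meets. This gives
\begin{equation}\label{upper}
\chi(\KG^q(\HH))\leq\Big\lceil\frac{\tau(\HH)}{q-1}\Big\rceil .
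\end{equation}

We ask how far this coloring can be from optimal. The {\it Leray number} of a complex, over a given field, is the least $L\geq0$ such that every induced subcomplex has zero reduced homology in all degrees $i\geq L$. Our main result is that it controls the error.

\begin{thm}\label{leray}
Let $q\geq 2$ be a power of a prime $p$, and let $L$ be the Leray number of $\Delta(\HH)$ over $\mathbb F_p$. Then
$$\chi(\KG^q(\HH))\geq\frac{\tau(\HH)}{q-1}-L.$$
In particular, $\tau(\HH)-L\leq\chi(\KG(\HH))\leq\tau(\HH)$.
\end{thm}

For the family of all $k$-subsets of $[n]$ we have $\tau=n-k+1$ and $L=k-1$. So Theorem~\ref{leray} contains the theorem of Lov\'asz~\cite{Lov} and the prime power case of the theorem of Alon, Frankl and Lov\'asz~\cite{AFL}. By Hochster's formula, $L$ is also the Castelnuovo--Mumford regularity of the Stanley--Reisner ring of $\Delta(\HH)$, see~\cite{KM2}.

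Now let $G$ be a simple graph and $\FF$ a family of its subgraphs, each regarded as a subset of $E=E(G)$. In this case we write $\KG^q(G,\FF)$ and $\KG(G,\FF)$, and $\alpha$ is the Tur\'an number $\ex(G,\FF)$. The next three theorems give exact values.

\begin{thm}\label{cuts}
Let $q$ be a prime power and let $G$ have $2q$ edge-disjoint spanning trees; this holds if $G$ is $4q$-edge-connected. Then $\chi(\KG^q(G,\FF))=\lceil\tau/(q-1)\rceil$ in each of the following cases.
\begin{enumerate}
\item[{\rm a)}] $\FF$ is the family of odd cycles, and $\tau=|E(G)|-{\rm maxcut}(G)$.
\item[{\rm b)}] $\FF$ is the family of trees containing a given set $T$ of at least two vertices, and $\tau$ is the minimum size of a cut separating two vertices of $T$.
\item[{\rm c)}] $\FF$ is the family of $T$-joins for a nonempty vertex set $T$ of even size, and $\tau$ is the minimum size of a $T$-cut.
\end{enumerate}
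\end{thm}

\begin{thm}\label{match}
For every graph $G$ and every $r\geq2$,
$$\chi(\KG(G,rK_2))\geq|E(G)|-\ex(G,rK_2)-3(r-1).$$
If $\delta(G)\geq3r+3$, then $\chi(\KG(G,rK_2))=|E(G)|-\ex(G,rK_2)$.
\end{thm}

\begin{thm}\label{ham}
Let $\varepsilon>0$ and let $n$ be sufficiently large. If $G$ has $n$ vertices and $\delta(G)\geq(\frac12+\varepsilon)n$, then the Kneser graph of its Hamiltonian paths has chromatic number $\delta(G)$, and the Kneser graph of its Hamiltonian cycles has chromatic number $\delta(G)-2$.
\end{thm}

All four results come from one stronger inequality, Theorem~\ref{main}, which we state once the necessary definitions are in place.

\section{Motivation and Background}
The classical lower bound for a general Kneser hypergraph is the colorability defect of Dol'nikov~\cite{Dol} and K\v r\'\i\v z~\cite{Kriz}. Alishahi and Hajiabolhassan~\cite{AH1,AH2} improved it by the alternation number. For Kneser graphs of subgraphs their bound reads
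$$\chi(\KG(G,\FF))\geq|E(G)|-\ex_{alt}(G,\FF),\qquad \ex(G,\FF)\leq\ex_{alt}(G,\FF)\leq2\,\ex(G,\FF).$$
Without further information on the family, both bounds guarantee only $\chi(\KG(\HH))\geq\tau-\alpha$. Theorem~\ref{leray} replaces $\alpha$ by $L$. One always has $L\leq\alpha$, and the difference can be very large. For $r$-matchings, $L\leq3(r-1)$ whatever the graph is. For odd cycles in an $n$-vertex graph, $L\leq n-1$, while $\alpha$ can be about $n^2/4$. Another general approach, through maps of $\Delta(\HH)$ to Euclidean space, is developed by Frick~\cite{Frick}.

Our starting point is~\cite{AH3}, where Alishahi and Hajiabolhassan ask for conditions under which the Tur\'an upper bound is sharp. They prove that it is sharp for trees with $n-o(n)$ vertices in large graphs with $\delta(G)\geq\delta n$, where $\delta>\frac56$ is fixed. The chromatic number is then the size of a minimum cut with suitably large sides. Their proof builds a special ordering of the edges, and it also applies to trees of maximum degree about $n/2$. For spanning trees, Theorem~\ref{ham} lowers the density to $\frac12+\varepsilon$ and the maximum degree to $2$. Corollary~\ref{criterion} below is a sufficient condition for sharpness that applies to any set system and involves no ordering.

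In~\cite{AH4}, the same authors conjectured that $\chi(\KG(G,rK_2))=|E(G)|-\ex(G,rK_2)$ for all connected graphs, and proved this for several classes. Counterexamples were found by Iradmusa~\cite{Ira} and Shaebani~\cite{Sha}. Theorem~\ref{match} bounds the error for every graph. Its order cannot be improved in general, since the error is $r-1$ when $G$ is a large matching.

Our topological tool, Lemma~\ref{cover}, belongs to the family of topological Hall theorems. It is close to the results of Aharoni and Berger~\cite{AB} and to the topological colorful Helly theorem of Kalai and Meshulam~\cite{KM1}. Wdowinski~\cite{Wdo} proved higher connectivity versions of these. When one of the two complexes is a matroid, as in our application, Lemma~\ref{cover} is essentially his theorem on a matroid and a complex, in dual form. We include a direct proof over any field. The passage from connectivity to colorings goes back to~\cite{Lov,AFL}. To our knowledge, the resulting bound and its applications are new.

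Section~\ref{defs} introduces the homological Tur\'an number. Section~\ref{general} proves the general inequality and Theorem~\ref{leray}. The remaining theorems are proved in Section~\ref{apps}.

\section{Homological Tur\'an Number}\label{defs}
Throughout, $q$ is a power of a prime $p$, and homology has coefficients in $\mathbb F_p$. Every simplicial complex contains the empty face, and $\widetilde H_{-1}(\{\varnothing\})\neq0$. The subcomplex of $K$ induced on a set $U$ is denoted by $K[U]$. Put
$$\eta(K)=\min\{i:\widetilde H_{i-1}(K)\neq0\},$$
with $\eta(K)=\infty$ if $K$ is acyclic. By the K\"unneth formula, $\eta$ is additive under joins.

Let $\Delta$ be a complex on the ground set $E$. The link of a face $F$ is $\lk\,F=\{A\subseteq E\setminus F:A\cup F\in\Delta\}$. Put
$$\ell(F)=\max\{i:\widetilde H_{i-1}(\lk\,F)\neq0\},$$
with $\ell(F)=-\infty$ if the link is acyclic. Thus $\ell(F)=0$ for a maximal face. The Leray number of $\Delta$ equals $\max_F\ell(F)$, see~\cite{KM2}. We define the {\it homological Tur\'an number} of $\Delta$ by
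$$\exh^q(\Delta)=\max_{F\in\Delta}\big(|F|+q\,\ell(F)\big).$$
Let $\alpha$ be the largest size of a face and $L$ the Leray number. The link of $F$ has dimension at most $\alpha-|F|-1$, so $|F|+\ell(F)\leq\alpha$. Hence
\begin{equation}\label{sandwich}
\alpha\leq\exh^q(\Delta)\leq\alpha+(q-1)L\leq q\alpha .
\end{equation}

In most applications we estimate $\ell$ by means of a closure operator. This is an inclusion-preserving map $\cl:\Delta\to\Delta$ with $F\subseteq\cl(F)=\cl(\cl(F))$. A face is {\it closed} if it equals its closure.

\begin{lem}\label{closure}
Let $\cl$ be a closure operator on $\Delta$. Let $h$ assign a nonnegative integer to each closed face, so that $h(F)>h(F')$ whenever $F\subsetneq F'$. Then $\ell(F)=-\infty$ if $F$ is not closed, and $\ell(F)\leq h(F)$ if $F$ is closed.
\end{lem}
\begin{proof}
Suppose that $e\in\cl(F)\setminus F$. For every face $F'\supseteq F$ we have $F'\cup\{e\}\subseteq\cl(F')\in\Delta$. So $\lk\,F$ is a cone with apex $e$.

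Now let $F$ be closed. The barycentric subdivision of $\lk\,F$ is the order complex of the faces properly containing $F$. The closure operator retracts it, up to homotopy, onto the order complex of the closed faces properly containing $F$, see~\cite[Section 10]{Bjo}. A chain of such faces has at most $h(F)$ elements. So the latter complex has dimension less than $h(F)$.
\end{proof}

We shall use the following two known results.

\begin{alphthm}[Alexander duality, see~\cite{BT}]\label{alex}
Let $\Lambda$ be a complex on a ground set $S$ with $S\notin\Lambda$, and let $\Lambda^*=\{A\subseteq S:S\setminus A\notin\Lambda\}$. Then $\widetilde H_i(\Lambda)$ and $\widetilde H_{|S|-i-3}(\Lambda^*)$ have the same dimension for every $i$.
\end{alphthm}

\begin{alphthm}[Volovikov~\cite{Vol}]\label{vol}
Let an elementary abelian $p$-group act on a nonempty finite cell complex $X$, and act orthogonally on the sphere $S^m$ with no point fixed by the whole group. If $\widetilde H_i(X)=0$ for all $i\leq m$, then there is no equivariant map $X\to S^m$.
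\end{alphthm}

\section{General Kneser Hypergraphs}\label{general}
The next theorem is the general form of our bound. Allowing $\Delta$ to be larger than $\Delta(\HH)$ will be useful for Hamiltonian cycles.

\begin{thm}\label{main}
Let $q$ be a prime power and $\HH$ a family of nonempty subsets of $E$. If $\Delta$ is any complex on $E$ containing all free sets, then
$$\chi(\KG^q(\HH))\geq\frac{|E|-\exh^q(\Delta)}{q-1}.$$
\end{thm}

Let $C$ and $K$ be complexes on the same ground set $V$. Consider a pair $(\sigma,\rho)$ with $\sigma\in C$, $\rho\in K$ and $\sigma\cup\rho=V$. It determines the face of the cube $[0,1]^V$ on which $x_v=0$ for $v\notin\sigma$ and $x_v=1$ for $v\notin\rho$. The facets of this face arise by deleting an element of $\sigma\cap\rho$ from $\sigma$ or from $\rho$. So these faces form a cubical complex, which we denote by $Q(C,K)$.

\begin{lem}\label{cover}
Let $d\geq0$ be an integer. Assume that $\eta(C[U])+\eta(K[U])\geq|U|+d$ for every nonempty $U\subseteq V$. Then $Q(C,K)$ is nonempty and $\widetilde H_i(Q(C,K))=0$ for all $i<d$.
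\end{lem}
\begin{proof}
Let $P$ be the chain complex with a generator $c$ in degree $1$, generators $a,b,w$ in degree $0$, and a generator $z$ in degree $-1$, where
$$\partial c=b-a,\qquad\partial a=\partial b=\partial w=z.$$
The tensor power $P^{\otimes V}$ has a basis of words indexed by $V$. For a word, let $\sigma$ be the set of positions of $a$ and $c$, let $\rho$ be the set of positions of $b$ and $c$, and let $U$ be the set of positions of letters other than $w$. The degree of the word is $|\sigma|+|\rho|-|U|$. Each term of its boundary either deletes one element from $\sigma$ or $\rho$, or adds one element to $U$. Hence the words with $\sigma\in C$ and $\rho\in K$ span a subcomplex $B$. We compute its homology in two ways.

The words of $B$ with $\sigma\cup\rho\neq V$ span a subcomplex $B'$. The quotient $B/B'$ is spanned by the words in $a,b,c$, and it is the cellular chain complex of $Q(C,K)$. Filter $B'$ by $|\sigma|+|\rho|$. Each successive quotient is a direct sum, over pairs $(\sigma,\rho)$, of shifted copies of the $|V\setminus(\sigma\cup\rho)|$-th tensor power of the acyclic complex $w\mapsto z$. Thus $B'$ is acyclic, and $H_*(B)\cong H_*(Q(C,K))$.

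The words of $B$ with $U\neq\varnothing$ span a subcomplex $B''$, and $B/B''$ is one-dimensional, in degree $0$. Filter $B''$ by $|U|$. Each successive quotient is a direct sum of complexes $B_U$ with $U\neq\varnothing$. Here $B_U$ is the tensor product of the augmented chain complexes of $C[U]$ and $K[U]$, shifted so that $(\sigma,\rho)$ has degree $|\sigma|+|\rho|-|U|$. By the K\"unneth formula, $H_i(B_U)=0$ for $i<\eta(C[U])+\eta(K[U])-|U|$. Therefore $H_i(B'')=0$ for all $i<d$.

The long exact sequence of $(B,B'')$ now shows that $H_0(B)\neq0$, that $H_0(B)$ is one-dimensional if $d\geq1$, and that $H_i(B)=0$ for $0<i<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $D=|E|-\exh^q(\Delta)$, and fix a proper coloring of $\KG^q(\HH)$ with $t$ colors. We must show that $(q-1)t\geq D$. We may assume that $D\geq1$. Then $E\notin\Delta$, so $\HH$ has a member and $t\geq1$. This settles the case $D\leq q-1$. Assume from now on that $d=D-q\geq0$.

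The proof has three steps. We first dualize $\Delta$. We then construct a space of $q$-tuples of disjoint sets with no homology below degree $d$. Finally, we use the coloring to map this space to a sphere.

\medskip\noindent{\bf Step I:} The dual complex.\\
Let $K=\{A\subseteq E:E\setminus A\notin\Delta\}$. Consider a nonempty set $S\subseteq E$ and put $F=E\setminus S$. If $F\notin\Delta$, then $K[S]$ is the full simplex on $S$, so $\eta(K[S])=\infty$. If $F\in\Delta$, then $K[S]=(\lk\,F)^*$, and Theorem~\ref{alex} gives
\begin{equation}\label{dual}
\eta(K[S])=|S|-\ell(F)-1.
\end{equation}

\medskip\noindent{\bf Step II:} The space of disjoint sets.\\
Let $V=E\times[q]$. Let $C$ be the complex of subsets of $V$ having at most one element in each set $\{e\}\times[q]$. Let $K_q$ be the join of $q$ copies of $K$, with the $j$-th copy on $E\times\{j\}$. We check the hypothesis of Lemma~\ref{cover} for $C$ and $K_q$.

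Write a nonempty set $U\subseteq V$ as $\bigcup_{j\in J}S_j\times\{j\}$, with $J\subseteq[q]$ and all $S_j$ nonempty. The complex $C[U]$ is a join of $|\bigcup_jS_j|$ nonempty discrete sets. Hence $\eta(C[U])\geq|\bigcup_jS_j|$. Also, $\eta(K_q[U])=\sum_j\eta(K[S_j])$. If this sum is infinite, there is nothing to check. Otherwise each $F_j=E\setminus S_j$ is a face of $\Delta$ with $\ell(F_j)\geq0$. Choose $i\in J$ with $\ell(F_i)$ as large as possible. By~(\ref{dual}),
\begin{align*}
\eta(C[U])+\eta(K_q[U])-|U|&\geq\Big|\bigcup_{j\in J}S_j\Big|-\sum_{j\in J}(\ell(F_j)+1)\\
&\geq|E|-|F_i|-q\,\ell(F_i)-q\ \geq\ d.
\end{align*}
So $Q=Q(C,K_q)$ is nonempty and has no reduced homology below degree $d$.

\medskip\noindent{\bf Step III:} The equivariant map.\\
For a cell $(\sigma,\rho)$ of $Q$, write $V\setminus\rho=\bigcup_{j=1}^qA_j\times\{j\}$. Since $V\setminus\rho\subseteq\sigma\in C$, the sets $A_1,\ldots,A_q$ are pairwise disjoint. Since $\rho\in K_q$, none of them lies in $\Delta$, so each contains a member of $\HH$. Let $y_j\in\mathbb R^t$ be the uniform probability vector on the set of colors of members contained in $A_j$. Send the barycenter of the cell to $(y_1,\ldots,y_q)$, and extend this map affinely over the barycentric subdivision of $Q$.

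Passing from a cell to a face can only enlarge the sets $A_j$. So on the simplex given by a chain of cells, the $j$-th component of the map is supported on colors occurring inside the set $A_j$ of the smallest cell. If all $q$ components were equal at some point, then one color would occur inside each of $q$ pairwise disjoint sets. This is impossible, as the coloring is proper.

Subtracting the mean of the $q$ components, we obtain a nowhere zero map from $Q$ to the space
$$W=\Big\{(z_1,\ldots,z_q)\in(\mathbb R^t)^q:\ \sum_jz_j=0,\ \text{each $z_j$ has coordinate sum }0\Big\}.$$
Its dimension is $(t-1)(q-1)$, and this is positive because $Q$ is nonempty. Identify $[q]$ with an elementary abelian $p$-group, acting on itself by translation. This group acts on $Q$ and on $W$, it fixes no nonzero vector of $W$, and our map is equivariant. After normalizing, Theorem~\ref{vol} gives $(t-1)(q-1)-1\geq d$. Equivalently, $(q-1)t\geq D$.
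\end{proof}

\noindent{\bf Completing the proof of Theorem~\ref{leray}.} Apply Theorem~\ref{main} with $\Delta=\Delta(\HH)$. By~(\ref{sandwich}), $|E|-\exh^q(\Delta)\geq\tau(\HH)-(q-1)L$. The upper bound is~(\ref{upper}).\hfill$\square$

\medskip
Comparing Theorem~\ref{main} with~(\ref{upper}) gives a criterion for the upper bound to be sharp.

\begin{cor}\label{criterion}
Let $q$ be a prime power. If $|F|+q\,\ell(F)\leq\alpha(\HH)$ for every face $F$ of $\Delta(\HH)$, then $\chi(\KG^q(\HH))=\lceil\tau(\HH)/(q-1)\rceil$.
\end{cor}

The nerve of a finite family of convex sets in $\mathbb R^d$ has Leray number at most $d$~\cite{Weg}. So Theorem~\ref{leray} also yields a Helly-type theorem.

\begin{cor}\label{helly}
Let $q$ be a prime power, and let ${\cal C}$ be a finite family of nonempty convex sets in $\mathbb R^d$. Suppose that the subfamilies with empty intersection are colored with $t\geq1$ colors, and that no $q$ pairwise disjoint subfamilies receive the same color. Then some point lies in all but at most $(q-1)(t+d)$ sets of ${\cal C}$.
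\end{cor}

This is best possible for all $q$, $t$ and $d$. Take $qd+t(q-1)$ hyperplanes in general position, and use the standard $t$-coloring of the Kneser hypergraph of $(d+1)$-subsets~\cite{AFL}.

\section{Cuts, Matchings and Hamiltonian Cycles}\label{apps}
In this section $G=(V,E)$ is a graph and $n=|V|$. The components of a set $F\subseteq E$ are those of the spanning subgraph $(V,F)$. For $U\subseteq V$, let $E(U)$ be the set of edges having at least one end in $U$.

\begin{proof}[Proof of Theorem~\ref{cuts}]
By the theorem of Nash-Williams and Tutte, a $4q$-edge-connected graph has $2q$ edge-disjoint spanning trees. We use only the following consequence of having these trees: for every partition of $V$ into $c$ parts, at least $2q(c-1)$ edges join different parts. We verify the condition of Corollary~\ref{criterion}.

(a) The free sets are the bipartite edge sets, so $\alpha={\rm maxcut}(G)$. Let $\cl(F)$ consist of all edges of $G$ joining the two sides of a component of $F$. This is a closure operator. If one closed face properly contains another, then it has fewer components. By Lemma~\ref{closure}, we need only consider a closed face $F$, and $\ell(F)\leq c-1$, where $c$ is its number of components.

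Interchange the two sides of each component independently with probability $\frac12$. The resulting cut always contains $F$, and it contains each edge between different components with probability $\frac12$. Hence $\alpha\geq|F|+q(c-1)\geq|F|+q\,\ell(F)$.

(b), (c) Call a set $P\subseteq V$ {\it deficient} if it contains some but not all vertices of $T$ in case~(b), and if $|P\cap T|$ is odd in case~(c). An edge set is free if and only if it has a deficient component, and then it has at least two. If $P$ is deficient, then the complement of the cut between $P$ and $V\setminus P$ is free. So the covering number is the number $\tau$ in the statement.

Let $\cl(F)$ consist of all edges with both ends in the same component of $F$. By Lemma~\ref{closure}, we need only consider a closed face $F$, and $\ell(F)\leq c-2$, where $c$ is its number of components. Let $P_1$ and $P_2$ be deficient components. The partition obtained by merging them has $c-1$ parts, so at least $2q(c-2)$ edges join different parts of it. None of these edges is in $F$, and none lies in both the cut around $P_1$ and the cut around $P_2$. Therefore the complement of one of these two cuts has at least $|F|+q(c-2)$ edges. Again $\alpha\geq|F|+q\,\ell(F)$.
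\end{proof}

In the rest of the paper $q=2$. Write $\nu(F)$ for the matching number of an edge set $F$.

\begin{alphthm}[Holmsen and Lee~\cite{HL}]\label{hl}
For every graph $G$ and every $j\geq1$, the complex of all $F\subseteq E(G)$ with $\nu(F)\leq j$ has Leray number at most $3j$.
\end{alphthm}

\begin{proof}[Proof of Theorem~\ref{match}]
The first assertion follows from Theorems~\ref{leray} and~\ref{hl}. For the second, put $s=r-1$ and $\delta=\delta(G)\geq3s+6$. Let $F$ be a free set whose link is not acyclic. Let $A$ be the set of vertices incident with at least $2s+1$ edges of $F$.

Suppose that we are given $a$ vertices of $A$ and a matching with $s+1-a$ edges avoiding $A$. We can extend this matching to one with $s+1$ edges by adding an edge of $F$ at each of the given vertices in turn, since at most $2s$ neighbors are forbidden at each step. It follows that $j=s-|A|\geq0$, and that a set $F'\supseteq F$ is free if and only if $\nu(F'\setminus E(A))\leq j$.

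In particular, an edge of $E(A)\setminus F$ would be a cone point of $\lk\,F$. Thus $E(A)\subseteq F$, and $\lk\,F$ is the link of $F\setminus E(A)$ in the complex of edge sets of $G-A$ with matching number at most $j$. By Theorem~\ref{hl}, $\ell(F)\leq3j$; for $j=0$ this is trivial.

The graph $F\setminus E(A)$ has maximum degree at most $2s$ and matching number at most $j$. By Vizing's theorem it has at most $j(2s+1)$ edges. Now enlarge $A$ to a set $A'$ of $s$ vertices. The set $E(A')$ is free, and each of the $j$ new vertices has at least $\delta-s+1$ neighbors outside $A'$. Hence
$$\ex(G,rK_2)\geq|E(A)|+j(\delta-s+1)\geq|F|+j(\delta-3s)\geq|F|+2\ell(F).$$
Corollary~\ref{criterion} completes the proof.
\end{proof}

For Hamiltonian cycles we do not know the links of $\Delta(\HH)$, so we pass to a larger complex. A digraph on $n$ vertices is a {\it robust $(\mu,\theta)$-outexpander} if, for every vertex set $X$ with $\theta n<|X|<(1-\theta)n$, at least $|X|+\mu n$ vertices have at least $\mu n$ in-neighbors in $X$.

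\begin{alphthm}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{kot}
For every $\zeta>0$ there is a $\theta>0$ such that the following holds for each fixed $\mu\in(0,\theta]$ and all large $n$. Every robust $(\mu,\theta)$-outexpander on $n$ vertices with all in-degrees and out-degrees at least $\zeta n$ has a directed Hamiltonian cycle.
\end{alphthm}

\begin{proof}[Proof of Theorem~\ref{ham}]
Put $\delta=\delta(G)$. Let $k=1$ in the case of paths and $k=2$ in the case of cycles. We show that the chromatic number is $\delta-2k+2$.

Choosing $k$ edges of each path or cycle at a fixed vertex of minimum degree gives a homomorphism to $\KG(\delta,k)$. This proves the upper bound. For the lower bound, take $\theta<1$ from Theorem~\ref{kot} with $\zeta=\frac1{150}$, and set
$$\beta=\frac{\varepsilon\theta}{16},\qquad\mu=\frac{\beta^5}{600},\qquad m=\Big\lfloor\frac n{70}\Big\rfloor.$$
For $X,Y\subseteq V$, not necessarily disjoint, let $E(X,Y)$ be the set of edges with one end in $X$ and the other in $Y$.

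\medskip\noindent{\bf Step I:} Blocks of edges.\\
We find pairwise disjoint $5$-subsets of $E$, called {\it blocks}, such that every set $E(X,Y)$ with at least $\beta n^2$ edges contains at least $\beta^5n^2/500$ blocks.

Give each edge an independent uniform label from a set of $n^2$ labels. The blocks are the label classes of size exactly five. If $W\subseteq E$ and $|W|\geq\beta n^2$, then the expected number of blocks inside $W$ is
$$n^2\binom{|W|}5n^{-10}(1-n^{-2})^{|E|-5}\geq\frac{\beta^5n^2}{242}$$
for large $n$. Changing one label changes this number by at most $2$. By the bounded differences inequality, it falls below $\beta^5n^2/500$ with probability $e^{-\Omega(n^2)}$. There are only $4^n$ pairs $(X,Y)$, so a suitable labeling exists. In particular, there are more than $n$ blocks.

\medskip\noindent{\bf Step II:} The complex.\\
For $F\subseteq E$, define
\begin{align*}
c_1(F)&=\max\Big\{0,\ \max_{\varnothing\neq U\subseteq V}\big(m(|U|-1)+k-|F\cap E(U)|\big)\Big\},\\
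c_2(F)&=\max\big\{0,\ (\text{number of blocks disjoint from }F)-n\big\}.
\end{align*}
Both are corank functions of matroids on $E$. The second belongs to a truncation of the partition matroid of the blocks. For the first, consider the transversal matroid in which a set of edges is independent if each edge can be assigned to one of its ends, with no vertex receiving more than $m$ edges. By K\"onig's theorem, the rank of $F$ is
$$\min_{U\subseteq V}\big(m(n-|U|)+|F\cap E(U)|\big).$$
The rank of $E$ is $mn$, because $|E(U)|\geq|U|\delta/2$. Truncating this matroid to rank $m(n-1)+k$ gives the corank function $c_1$.

Let $\Delta=\{F\subseteq E:c_1(F)+c_2(F)\geq1\}$. The intersection of the two matroid closures is a closure operator that preserves $c_1$ and $c_2$. Adding an edge to a closed set decreases $c_1+c_2$. So Lemma~\ref{closure} gives
\begin{equation}\label{corank}
\ell(F)\leq c_1(F)+c_2(F)-1\qquad\text{for all }F\in\Delta.
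\end{equation}

\medskip\noindent{\bf Step III (Claim):} $|E|-\exh^2(\Delta)\geq\delta-2k+2$.\\
Let $F\in\Delta$, and write $c_i=c_i(F)$ and $N=|E\setminus F|$. If $c_1\geq1$, choose a set $U$ attaining the maximum in the definition of $c_1$, and put $u=|U|$. Then
$$c_1\leq m(u-1)+k\leq mu,\qquad N\geq|E(U)|-m(u-1)-k+c_1.$$
If $u=1$, this gives $c_1\leq k$ and $N\geq\delta-k+c_1$. If $u=2$, then $|E(U)|\geq2\delta-1$, and if $u\geq3$, then $|E(U)|\geq u\delta/2$. In both of the last two cases $|E(U)|\geq\delta+u\delta/7\geq\delta+5mu$, and hence $N\geq\delta+4c_1$.

Suppose that $c_2=0$, so that $c_1\geq1$. By~(\ref{corank}), $N-2\ell(F)$ is at least $\delta-k-c_1+2\geq\delta-2k+2$ when $u=1$, and it is at least $\delta$ when $u\geq2$.

Suppose that $c_2\geq1$. Then $N\geq5(c_2+n)$. The estimates above also give $N\geq4c_1$. Averaging these two inequalities yields $N\geq2(c_1+c_2)+\delta$, so $N-2\ell(F)\geq\delta$. The claim follows.

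\medskip\noindent{\bf Step IV (Claim):} Every set $A\subseteq E$ with $A\notin\Delta$ contains a Hamiltonian path if $k=1$, and a Hamiltonian cycle if $k=2$.\\
Since $c_1(A)=0$, every vertex has degree at least $k$ in $A$, and any two vertices meet at least $m+k$ edges of $A$. So at most one vertex has degree less than $m/2$ in $A$. Since $c_2(A)=0$, Step~I shows that
\begin{equation}\label{dense}
|A\cap E(X,Y)|\geq\frac{\beta^5n^2}{500}-n\geq\mu n^2\qquad\text{whenever }|E(X,Y)|\geq\beta n^2.
\end{equation}

Let $X\subseteq V$ with $\theta n/2\leq|X|\leq(1-\theta/2)n$. We show that at least $|X|+2\mu n$ vertices have at least $\mu n$ neighbors in $X$ in the graph $A$. Suppose not, and let $Y$ be the set of vertices with fewer than $\mu n$ such neighbors. Then $|X|+|Y|>n-2\mu n$. So both sets have at least $\theta n/4$ elements, and the larger one has at least $n/2-\mu n$ elements. In $G$, each vertex of the smaller set therefore has at least $\varepsilon n/2$ neighbors in the larger one. Thus $|E(X,Y)|\geq\varepsilon\theta n^2/16=\beta n^2$. By~(\ref{dense}), $|A\cap E(X,Y)|\geq\mu n^2$, contrary to the definition of $Y$.

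Let $v$ be a vertex of minimum degree in $A$, and let $a$ be a neighbor of $v$ in $A$. If $k=2$, let $b$ be a second neighbor. If $k=1$, let $b$ be any vertex other than $v$ and $a$. Form a digraph on $V\setminus\{v,a,b\}$ together with a new vertex $z$, as follows. Replace each remaining edge of $A$ by two opposite arcs. Add an arc $zx$ whenever $ax\in A$, and an arc $xz$ whenever $xb\in A$.

All in-degrees and out-degrees are at least $m/2-3\geq n/150$. By the expansion property just proved, this digraph is a robust $(\mu,\theta)$-outexpander for large $n$. Theorem~\ref{kot} provides a directed Hamiltonian cycle $zx_1\ldots x_{n-3}z$. Then $vax_1\ldots x_{n-3}b$ is a Hamiltonian path in $A$. If $k=2$, the edge $bv$ closes it to a Hamiltonian cycle.

\medskip
By Step~IV, the complex $\Delta$ contains all free sets. Theorem~\ref{main} and Step~III now give the lower bound.
\end{proof}

Some connectivity is needed in Theorem~\ref{cuts}. The Kneser graph of the odd cycles of $K_5$ is the disjoint union of the Petersen graph and a matching. Its chromatic number is $3$, whereas $\tau=4$. Likewise, the constant $\frac12$ in Theorem~\ref{ham} cannot be lowered, as two disjoint cliques of equal size show.

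The method has two limitations. First, it does not supersede the alternating Tur\'an number. For $2$-matchings in the cycle $C_n$ with $n\geq5$, the complex of free sets is a circle and its homological Tur\'an number is $4$. This gives the bound $n-4$, while alternation gives the true value $n-2$. Second, the proof requires $q$ to be a prime power. We do not know whether Theorem~\ref{leray} holds for other values of $q$.

Finally, Hedetniemi's conjecture is false in general~\cite{Shi}, but it holds for any two graphs $\KG(\HH_1)$ and $\KG(\HH_2)$ that attain the bound of Theorem~\ref{main}. This is trivial if one of them has no edge. Otherwise, let $Q_1$ and $Q_2$ be the spaces from Step~II of that proof, with parameters $d_1$ and $d_2$. Their product has no reduced homology below degree $\min\{d_1,d_2\}$, and Step~III applies to it, with pairs of members in place of members. In particular, the conjecture holds for any two of the graphs whose chromatic numbers are determined in Theorems~\ref{cuts}, \ref{match} and~\ref{ham}.

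\begin{thebibliography}{99}
\bibitem{AB} R. Aharoni and E. Berger. The intersection of a matroid and a simplicial complex. {\it Trans. Amer. Math. Soc.}, 358:4895--4917, 2006.
\bibitem{AH1} M. Alishahi and H. Hajiabolhassan. On the chromatic number of general Kneser hypergraphs. {\it J. Combin. Theory Ser. B}, 115:186--209, 2015.
\bibitem{AH2} M. Alishahi and H. Hajiabolhassan. Chromatic number via Tur\'an number. {\it Discrete Math.}, 340:2366--2377, 2017.
\bibitem{AH3} M. Alishahi and H. Hajiabolhassan. On chromatic number and minimum cut. arXiv:1407.8035, 2014.
\bibitem{AH4} M. Alishahi and H. Hajiabolhassan. On the chromatic number of matching Kneser graphs. {\it Combin. Probab. Comput.}, 29:1--21, 2020.
\bibitem{AFL} N. Alon, P. Frankl and L. Lov\'asz. The chromatic number of Kneser hypergraphs. {\it Trans. Amer. Math. Soc.}, 298:359--370, 1986.
\bibitem{Bjo} A. Bj\"orner. Topological methods. In {\it Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.
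\bibitem{BT} A. Bj\"orner and M. Tancer. Combinatorial Alexander duality---a short and elementary proof. {\it Discrete Comput. Geom.}, 42:586--593, 2009.
\bibitem{Dol} V. L. Dol'nikov. A certain combinatorial inequality. {\it Siberian Math. J.}, 29:375--379, 1988.
\bibitem{Frick} F. Frick. Intersection patterns of finite sets and of convex sets. {\it Proc. Amer. Math. Soc.}, 145:2827--2842, 2017.
\bibitem{HL} A. F. Holmsen and S. Lee. Leray numbers of complexes of graphs with bounded matching number. {\it J. Combin. Theory Ser. A}, 189:105618, 2022.
\bibitem{Ira} M. N. Iradmusa. Counterexamples to a conjecture on matching Kneser graphs. {\it Trans. Comb.}, 12:172--173, 2023.
\bibitem{KM1} G. Kalai and R. Meshulam. A topological colorful Helly theorem. {\it Adv. Math.}, 191:305--311, 2005.
\bibitem{KM2} G. Kalai and R. Meshulam. Intersections of Leray complexes and regularity of monomial ideals. {\it J. Combin. Theory Ser. A}, 113:1586--1592, 2006.
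\bibitem{Kriz} I. K\v r\'\i\v z. Equivariant cohomology and lower bounds for chromatic numbers. {\it Trans. Amer. Math. Soc.}, 333:567--577, 1992. Correction, 352:1951--1952, 2000.
\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown. Hamiltonian degree sequences in digraphs. {\it J. Combin. Theory Ser. B}, 100:367--380, 2010.
\bibitem{Lov} L. Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. {\it J. Combin. Theory Ser. A}, 25:319--324, 1978.
\bibitem{Sha} S. Shaebani. The matching Kneser graph conjecture for high chromatic numbers. arXiv:2302.08708, 2023.
\bibitem{Shi} Y. Shitov. Counterexamples to Hedetniemi's conjecture. {\it Ann. of Math.}, 190:663--667, 2019.
\bibitem{Vol} A. Yu. Volovikov. On a topological generalization of the Tverberg theorem. {\it Math. Notes}, 59:324--326, 1996.
\bibitem{Wdo} R. Wdowinski. Hall's theorem for reconfigurations and higher dimensional topological connectedness. arXiv:2511.04863, 2025.
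\bibitem{Weg} G. Wegner. $d$-collapsing and nerves of families of convex sets. {\it Arch. Math.}, 26:317--321, 1975.
\end{thebibliography}
\end{document}
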